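\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Part}{\mathrm{Part}}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\newtheorem{definition}{Definition}

\title{Partition into three parts of given diameter is NP-complete in $\mathbb{R}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Capoyleas, Rote, and Woeginger (1991) proved that, for every fixed $k$, a partition of a finite planar set into $k$ parts minimizing the largest diameter can be found in polynomial time. We show that in $\mathbb{R}^3$ the problem is NP-hard already for $k=3$. This determines its complexity for every fixed dimension and every fixed number of parts. Moreover, under the Exponential Time Hypothesis, the problem for $s$ points cannot be solved in time $2^{o(s/\log s)}$ for four parts in $\mathbb{R}^3$, or in time $2^{o(s)}$ for three parts in $\mathbb{R}^4$. The latter bound was previously known from dimension five on.
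\end{abstract}

\section{Introduction}

Dividing a set into $k$ parts so that the largest diameter is as small as possible is the quantitative form of Borsuk's problem. For a set of $s$ points it is also one of the classical clustering problems, and its decision version asks for a cover of a unit ball graph by $k$ cliques. If $k$ is a part of the input, the optimum can be approximated within a factor of $2$~\cite{Gonzalez}, while a factor below $1.969$ is NP-hard to achieve even in the plane~\cite{FG}. If the dimension is a part of the input, the problem is hard to approximate already for $k=3$~\cite{FKKPZ}.

Suppose now that both $k$ and the dimension $n$ are fixed. The case $k=2$ amounts to testing whether a graph is bipartite. In the plane, Capoyleas, Rote, and Woeginger~\cite{CRW} showed that the parts of some optimal partition are pairwise separated by lines, which leads to a polynomial algorithm for each $k$. Koana, Purohit, and Simonov~\cite{KPS} solved the planar problem in time $2^{O(\sqrt{s})}$ for arbitrary $k$. They also proved, by a reduction from $3$-coloring, that in $\R^5$ an algorithm with running time $2^{o(s)}$ would contradict the Exponential Time Hypothesis (ETH). Dimensions three and four were left open. To our knowledge, neither a polynomial algorithm nor a hardness proof was available in these dimensions for any fixed $k\geq3$.\footnote{The introduction of~\cite{FKKPZ} remarks, without proof, that the case $k=3$ is polynomial in every fixed dimension. By Theorem~\ref{thm:main}, this is false for $n\geq3$ unless $\mathrm{P}=\mathrm{NP}$.}

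The three-dimensional case recently arose in Voronov's counterexample to Gale's conjecture~\cite{Voronov}. There, a lower bound for partitions into four parts is certified by a graph of long distances that is not $4$-colorable, and colorability is tested by a SAT solver. The configurations are improved by \emph{vertex splitting}: a point is replaced by twins, some of their edges are deleted, and the twins are moved while the resulting graph is kept fixed.

We use graphs of long distances to prove that the problem in $\R^3$ is NP-complete for every $k\geq3$. Our construction resembles vertex splitting: we start from a planar set of six points and split five of them into many twins. The twins are then moved slightly out of the plane, so that the graph of long distances encodes a given Boolean formula. Variants of the construction give a nearly exponential lower bound in $\R^3$ and an exponential one in $\R^4$.

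Several ideas are borrowed. Sparse graphs were realized by distances slightly above a threshold in~\cite{Bonamy} (in $\R^4$, for the maximum clique problem) and in~\cite{KPS}. Replacing a permutation by logarithmically many order-preserving steps is familiar from queue layouts of subdivisions~\cite{DW}. The additional ingredient here is that going once around a triangle of unit distances can multiply the coordinate normal to the plane by a negative number other than $-1$. A single coordinate can therefore hold all the rows of a two-dimensional drawing.

\paragraph{AI disclosure.} The proofs and the text were produced by the AI model Claude. No step relies on a computer search. The numerical data are collected in Appendix~\ref{app:coords} and can be checked by hand.

\section{Preliminaries}\label{sec:prelim}

All distances are Euclidean. For a finite set $V\subset\R^n$ and $D>0$, let $G(V,D)$ be the graph on $V$ in which two points are adjacent if their distance exceeds $D$. Its proper $k$-colorings are exactly the partitions of $V$ into $k$ parts, possibly empty, of diameter at most $D$.

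\begin{definition}
The problem $\Part(n,k)$ is the following: given a set $V\subset\Z^n$ of $s$ points and a positive integer $D$, decide whether $\chi(G(V,D))\leq k$.
\end{definition}

In the notation of~\cite{Voronov}, one asks whether $\beta_k(V)\leq D/\diam V$. The problem belongs to NP and can be solved by trying all $k^s$ colorings. Appending a zero coordinate reduces $\Part(n,k)$ to $\Part(n+1,k)$, and adding one remote point reduces it to $\Part(n,k+1)$.

\paragraph{The complexity of diameter partitions.} For which pairs $(n,k)$ can $\Part(n,k)$ be solved in polynomial time?

\begin{theorem}[Capoyleas, Rote, Woeginger~\cite{CRW}]\label{thm:plane}
For every $k$, the problem $\Part(2,k)$ can be solved in polynomial time.
\end{theorem}

We need two facts about satisfiability. A formula in conjunctive normal form is \emph{monotone} if each clause has only positive or only negative literals. In a \emph{rectilinear drawing} of such a formula, the variables are disjoint segments of the horizontal axis. The positive clauses are horizontal segments above the axis, and the negative clauses are horizontal segments below it. Each occurrence of a variable in a clause is a vertical segment joining them, called a \emph{leg}. There are no other intersections.

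\begin{theorem}[de Berg, Khosravi~\cite{dBK}]\label{thm:sat}
Satisfiability is NP-complete for monotone formulas with at most three literals per clause that are given together with a rectilinear drawing.
\end{theorem}

The \emph{length} of a formula is the number of occurrences of variables in it.

\begin{theorem}[Impagliazzo, Paturi, Zane~\cite{IPZ}]\label{thm:eth}
Under ETH, satisfiability of $3$-CNF formulas of length $m$ cannot be decided in time $2^{o(m)}$.
\end{theorem}

We can now state our results. Both hold for sets whose coordinates are bounded by a polynomial in $s$.

\begin{theorem}\label{thm:main}
The problem $\Part(3,3)$ is NP-complete. Hence $\Part(n,k)$ is solvable in polynomial time if $n\leq2$ or $k\leq2$, and is NP-complete in all other cases.
\end{theorem}

\begin{theorem}\label{thm:time}
Under ETH,
\begin{enumerate}
\item[(a)] $\Part(3,4)$ cannot be solved in time $2^{o(s/\log s)}$;
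\item[(b)] $\Part(4,3)$ cannot be solved in time $2^{o(s)}$.
\end{enumerate}
\end{theorem}

\section{Constructions}\label{sec:constr}

\subsection{Basic construction}

The reduction has three steps.

\begin{enumerate}
\item Translate the formula into an auxiliary coloring problem, called a diagram.

\item Split the points of a fixed planar set into twins, and choose a graph on the twins whose proper colorings describe the solutions of the diagram.

\item Move the twins so that this graph becomes $G(V,D)$.
\end{enumerate}

The first two steps are carried out here, and the third in Section~\ref{sec:results}.

\begin{definition}
A \emph{diagram} consists of \emph{lower} and \emph{upper nodes}, a set of \emph{bars}, each joining a lower node to an upper node, and a family of sets of nodes called \emph{windows}. Some nodes, including at least one of each kind, are \emph{marked}. A coloring of the nodes is \emph{admissible} if
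\begin{itemize}
\item lower nodes have color $1$ or $2$, upper nodes have color $2$ or $3$, and marked nodes have color $2$;
\item the two ends of a bar do not both have color $2$;
\item no window contains all three colors.
\end{itemize}
\end{definition}

\begin{definition}
In a \emph{grid diagram}, each node is placed at a point $(x,j)\in\Z^2$, and nodes of the same kind occupy different points. We call $j$ the \emph{level} of the node. The bars are all pairs formed by a lower node at $(x,j)$ and an upper node at $(x,j+1)$. Each window consists of all nodes on a horizontal segment with integer endpoints.
\end{definition}

Take a monotone formula with a rectilinear drawing. Discard unused variables and shorten each horizontal segment to the span of its legs. Only the order of the coordinates matters, so we may assume that the legs have abscissae divisible by $10$, the clauses lie on even levels, and all coordinates are polynomially bounded. We build a grid diagram as follows.

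\begin{itemize}
\item \emph{Legs.} For each unit piece of a leg, put a lower node at its bottom and an upper node at its top. For each interior integer point $(x,j)$ of a leg, add a marked lower node at $(x+1,j)$ and the window $[x,x+1]\times\{j\}$. We call this window a \emph{joint}.

\item \emph{Variables.} For a variable $[x_1,x_2]\times\{0\}$, add a marked lower node at $(x_2+1,0)$ and the window $[x_1,x_2+1]\times\{0\}$.

\item \emph{Positive clauses.} Let the clause lie on level $j$ and have legs at $x_1<\dots<x_r$. Put lower nodes $y_0,y_1,\dots,y_r$ on this level at the abscissae $x_1-2,\,x_1+2,\dots,x_r+2$. Add a window from $y_{i-1}$ to $y_i$ for each $i$. Mark $y_0$, and add a marked upper node at $(x_r+2,j+1)$.

\item \emph{Negative clauses.} Do the same with upper nodes $y_0,\dots,y_r$ at the abscissae $x_1-3,\,x_1+3,\dots,x_r+3$ and a marked lower node at $(x_r+3,j-1)$.
\end{itemize}

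Comparing abscissae modulo $10$, we see that the only bars are the pieces of the legs and one bar at the node $y_r$ of each clause. Disjoint objects of the drawing are at least $10$ apart on each level, and the only windows on odd levels are joints. Hence a joint contains just two nodes of its leg and its marked node, and the window of a variable contains just the ends of its legs and its marked node. The $i$-th window of a clause consists of $y_{i-1}$, $y_i$, and the end of the $i$-th leg.

\begin{claim}\label{cl:formula}
This diagram has an admissible coloring if and only if the formula is satisfiable.
\end{claim}

\begin{proof}
Call a node \emph{active} if its color is not $2$. Each bar must have an active end. A window with a marked node forbids precisely that it contain both an active lower node and an active upper node.

In a positive clause, $y_0$ has color $2$ and $y_r$ has color $1$. Thus $y_{i-1}$ and $y_i$ have different colors for some $i$, and then the end of the $i$-th leg is inactive. Conversely, if this end is inactive, we satisfy all windows of the clause by giving color $2$ to $y_0,\dots,y_{i-1}$ and color $1$ to $y_i,\dots,y_r$. Negative clauses are symmetric. So a clause requires exactly that one of its legs end there in an inactive node.

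Consider an admissible coloring. If a leg is inactive at its clause, then the other end of that bar is active, the next node across the joint is inactive, and so on. The leg is therefore active at its variable. Declare a variable true if its window contains an active lower node. Positive legs meet their variables in lower nodes and negative legs in upper nodes, so every clause has a true literal.

Now consider a satisfying assignment. On the leg of a true literal, make active exactly the end of each bar that is nearer to the variable. On the other legs, make active exactly the opposite ends. Each joint then has one active node, the active nodes of each variable are of one kind, and each clause has an inactive leg end.
\end{proof}

We turn to the second step. Let
\[
O=(0,0),\quad P=\bigl(-\tfrac12,0\bigr),\quad Q=\bigl(0,\tfrac{\sqrt3}{2}\bigr),\quad A=P+\bigl(-\tfrac{7}{25},\tfrac{24}{25}\bigr),
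\]
and let a prime denote reflection in the vertical axis. The points $O,P,P',Q,A,A'$ form the \emph{skeleton}. A pair of its points is \emph{tight} if their distance is $1$, and \emph{long} if it is greater than $1$. By Table~\ref{tab:dist},
\[
\text{tight: } PP',\ PQ,\ P'Q,\ PA,\ P'A';\qquad
\text{long: } OA,\ OA',\ AA',\ PA',\ P'A.
\]

For a diagram $X$, define a graph $G(X)$ whose vertices are regarded as twins of the skeleton points. The lower nodes are twins of $P$, the upper nodes are twins of $P'$, and the windows are twins of $Q$. Each marked lower node gets its own twin of $A$, and each marked upper node its own twin of $A'$; we call these twins \emph{markers}. There is one twin $o$ of $O$. Over a long pair, all twins of one point are joined to all twins of the other. Over the tight pairs we keep only the bars, the edges from each window to its nodes, and the edge from each marker to its node. There are no other edges.

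\begin{claim}\label{cl:three}
The graph $G(X)$ is $3$-colorable if and only if $X$ has an admissible coloring.
\end{claim}

\begin{proof}
The vertex $o$ forms a triangle with any twin of $A$ and any twin of $A'$. After renaming the colors of a proper $3$-coloring, $o$ has color $2$, all twins of $A$ have color $1$, and all twins of $A'$ have color $3$. The long pairs $PA'$, $P'A$ and the markers give the first admissibility condition, and the bars give the second. The nodes of a window avoid the color of that window, which gives the third.

Conversely, extend an admissible coloring by coloring $o$ and the markers as above and giving each window a color missing from its nodes. The result is proper.
\end{proof}

\subsection{Improvements}

For Theorem~\ref{thm:time} we cannot afford to make the formula planar. Take an arbitrary $3$-CNF formula. For each variable $p$, introduce a new variable $\bar p$, replace every literal $\neg p$ by $\bar p$, and add the clause $\neg p\vee\neg\bar p$. This preserves satisfiability and produces a monotone formula whose length $m$ is linear in the original length.

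Assign the abscissae $10,20,\dots,10m$ to the occurrences so that those of each variable are consecutive and $\bar p$ follows $p$. The negative clauses can then be drawn on level $-2$ without crossings. It remains to rearrange the positive legs so that those of each clause become consecutive.

\paragraph{Links.} We allow a grid diagram to have \emph{links}. A link joins an upper node on some level $j$ to a lower node on level $j+1$, and requires that they not both be active. Each node belongs to at most one link, and links between the same two levels preserve the left-to-right order.

Add the points $B=(-\frac12,1)$, $B'$, and $Z=(0,1+\frac{\sqrt3}{2})$ to the skeleton. The new tight and long pairs are
\begin{align*}
\text{tight: }& PB,\ P'B',\ BB',\ ZB,\ ZB',\ ZQ;\\
\text{long: }& BO,\ BP',\ BA',\ B'O,\ B'P,\ B'A,\ ZO,\ ZP,\ ZP',\ ZA,\ ZA'.
\end{align*}
Extend $G(X)$ to a graph $G^+(X)$ as follows. For a link with lower node $v$ and upper node $v'$, add a twin $b$ of $B$, a twin $b'$ of $B'$, and the path $vbb'v'$. Add one twin $z$ of $Z$ and join it to all windows. Finally, add all edges over the new long pairs.

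\begin{claim}\label{cl:four}
The graph $G^+(X)$ is $4$-colorable if and only if $X$ has an admissible coloring that satisfies all links.
\end{claim}

\begin{proof}
The vertex $z$ is adjacent to all of $G(X)$. In a proper $4$-coloring we may assume that $z$ has color $4$ and that $G(X)$ is colored as in Claim~\ref{cl:three}. The long pairs restrict the twins of $B$ to the colors $1,4$ and those of $B'$ to the colors $3,4$. If both nodes of a link were active, then $b$ and $b'$ would both have color $4$, which is impossible.

Conversely, color $G(X)$ as in Claim~\ref{cl:three} and give $z$ color $4$. For each link, give $(b,b')$ the colors $(1,4)$ if $v$ is inactive, and $(4,3)$ otherwise. This coloring is proper.
\end{proof}

\paragraph{Sorting the legs.} A link imposes the same condition as a joint. We may therefore interrupt a leg at an upper node on an odd level, resume it from a lower node at a free abscissa on the next level, and link the two nodes. Claim~\ref{cl:formula} remains true with the same proof. Thus, using two levels, we can move any set of legs to free abscissae in an order-preserving way while the other legs go straight up.

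Number the positive legs in the desired order and apply radix sort: for each binary digit, starting with the least significant, put the legs with digit $0$ before those with digit $1$, keeping the order within both classes. We use the abscissae $10,\dots,10m$ and $10(m+1),\dots,20m$ alternately, so that each pass consists of two moves of the above kind. After $\lceil\log_2m\rceil$ passes, attach all positive clauses two levels higher. This gives a grid diagram with links for which $G^+(X)$ has $O(m\log m)$ vertices.

\paragraph{Slanted bars.} Alternatively, put the positive clauses side by side on level $1$, with their leg ends at distinct positive multiples of $10$. Let each positive leg be a single \emph{slanted bar} from its lower node $(x,0)$ to its upper node $(y,1)$. All other nodes, bars, and windows are as before. This is no longer a grid diagram, but the proof of Claim~\ref{cl:formula} still applies. Now $G(X)$ has $O(m)$ vertices.

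\section{Results}\label{sec:results}

It remains to move the twins. Let $n\in\{3,4\}$. To a twin $v$ of a skeleton point $c$ we assign a \emph{shift} $w\in\R^2$ and a \emph{height} $u\in\R^{n-2}$, and we place it at
\[
x(v)=(c+\varepsilon^2w,\ \varepsilon u)\in\R^n.
\]
If $\tilde v$ is a twin of $\tilde c$ with shift $\tilde w$ and height $\tilde u$, then
\begin{equation}\label{eq:dist}
\|x(v)-x(\tilde v)\|^2=\|c-\tilde c\|^2+\varepsilon^2\Delta(v,\tilde v)+\varepsilon^4\|w-\tilde w\|^2,
\end{equation}
where
\[
\Delta(v,\tilde v)=h_{\tilde c}(v)+h_c(\tilde v)-2\langle u,\tilde u\rangle,\qquad
h_{\tilde c}(v)=2\langle c-\tilde c,w\rangle+\|u\|^2.
\]
Once $u$ is chosen, we can use $w$ to prescribe $h_{\tilde c}(v)$ for any two points $\tilde c$ not collinear with $c$. If only one value is prescribed, we take $w$ parallel to $c-\tilde c$.

\begin{claim}\label{cl:round}
Let $G$ be $G(X)$ or $G^+(X)$, and let $R$ be an integer larger than a suitable absolute constant. Suppose that all shifts and heights have norm at most $R$. Suppose also that, over every tight pair, $\Delta\geq0$ on the edges of $G$ and $\Delta\leq-1/R$ on the non-edges. Then the vertices of $G$ can be placed at integer points with coordinates $O(R^6)$ so that the edges are exactly the pairs at distance greater than $D=R^6-3$.
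\end{claim}

\begin{proof}
Put $\varepsilon=R^{-2}$. The second term in~\eqref{eq:dist} is $O(R^{-2})$, and the third lies between $0$ and $4R^{-6}$. For pairs that are not tight, including $c=\tilde c$, the first term differs from $1$ by at least an absolute constant. Hence the squared distance is at least $1$ on all edges and at most $1-R^{-5}/2$ on all non-edges.

Multiply all points by $R^6$ and round their coordinates to the nearest integers. Rounding changes a distance by at most $2$. The edges now have length at least $R^6-2$, and the non-edges at most $R^6-R/4+2\leq D$.
\end{proof}

If two vertices land at the same point, they have the same neighbors, and identifying them does not affect colorability. In all applications, $R$ is polynomial in the size of the diagram, and the shifts and heights have coordinates in $\mathbb{Q}(\sqrt3)$ that are computable in polynomial time. So the integer points are also computable in polynomial time.

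Fix diagonal matrices $\Gamma,\Gamma'$ of order $n-2$ whose diagonal entries are at least $1$. Each node will receive a \emph{position} $t\in\R^{n-2}$, different for different nodes of the same kind. The vertex $o$ is not moved. For the nodes we put
\begin{align*}
u&=\Gamma^{-1}t, & w&=\bigl(\|u\|^2,\langle\Gamma u,u\rangle\bigr) &&\text{(lower nodes)},\\
u&=\Gamma'^{-1}t, & w&=\bigl(-\|u\|^2,\langle\Gamma'u,u\rangle\bigr) &&\text{(upper nodes)}.
\end{align*}
If $v$ is a lower node and $c-P=(e_1,e_2)$, then $h_c(v)=-\langle K_cu,u\rangle$ with $K_c=(2e_1-1)I+2e_2\Gamma$. In particular,
\[
K_{P'}=I,\qquad K_Q=\sqrt3\,\Gamma,\qquad K_A=\tfrac{48}{25}\Gamma-\tfrac{39}{25}I,\qquad K_B=2\Gamma-I.
\]
All these matrices have diagonal entries at least $9/25$. The same formulas hold for upper nodes after reflecting the skeleton and replacing $\Gamma$ by $\Gamma'$.

For a lower node $v$ and an upper node $v'$ with positions $t,t'$, we obtain
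\begin{equation}\label{eq:bar}
\Delta(v,v')=-\bigl\|\Gamma^{-1}t+\Gamma'^{-1}t'\bigr\|^2.
\end{equation}
Next, let $g$ be a twin of $c\in\{Q,A,B\}$ with height $-K_c\sigma$ and with $h_P(g)=\rho-\langle K_c\sigma,\sigma\rangle$, where $\sigma\in\R^{n-2}$ and $\rho\in\R$. For a lower node $v$ of height $u$,
\begin{equation}\label{eq:probe}
\Delta(g,v)=\rho-\langle K_c(u-\sigma),u-\sigma\rangle.
\end{equation}
For a marker, take $\rho=0$ and let $\sigma$ be the height of its node. Then $\Delta$ vanishes for this node and is negative for all other lower nodes. Markers of upper nodes are treated symmetrically.

For a window $q$, choose a \emph{center} $\tau\in\R^{n-2}$ and give $q$ the height $-\sqrt3\,\tau$. This one height serves both sides: it corresponds to $\sigma=\Gamma^{-1}\tau$ for $P$ and to $\sigma=\Gamma'^{-1}\tau$ for $P'$. We may prescribe both $h_P(q)$ and $h_{P'}(q)$. Therefore, for any $\rho,\rho'$, we can arrange that a node $v$ with position $t$ satisfies
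\begin{equation}\label{eq:window}
\Delta(q,v)=
\begin{cases}
\rho-\sqrt3\,\langle\Gamma^{-1}(t-\tau),t-\tau\rangle, & v\text{ lower},\\[3pt]
\rho'-\sqrt3\,\langle\Gamma'^{-1}(t-\tau),t-\tau\rangle, & v\text{ upper}.
\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be the grid diagram of a formula from Theorem~\ref{thm:sat}. Translate it into $[1,N]^2$, where the integer $N$ is polynomially bounded and larger than a suitable constant. Put
\[
\eta=N^{-3},\qquad \lambda=1+2N\eta,\qquad \Gamma=1,\qquad \Gamma'=\lambda,
\]
and give a node at $(x,j)$ the position
\[
t(x,j)=(-\lambda)^j(1+\eta x).
\]
For $\frac12\leq x\leq N+\frac12$ we have $\lambda^j<|t(x,j)|<\lambda^{j+1}$. Thus different levels occupy disjoint intervals, and the positions of different grid points differ by at least $\eta$.

Since $-\lambda\,t(x,j)=t(x,j+1)$, the value~\eqref{eq:bar} is zero on the bars and at most $-\eta^2/\lambda^2$ on all other pairs. For a marker and a node of its kind other than its own, \eqref{eq:probe} gives $\Delta\leq-9\eta^2/(25\lambda^2)$.

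For a window $q=[x_1,x_2]\times\{j\}$, let $[\tau-r,\tau+r]$ be the image of $[x_1-\frac12,x_2+\frac12]$ under $t(\cdot,j)$. Take $\rho=\sqrt3\,r^2$ and $\rho'=\sqrt3\,r^2/\lambda$. Then~\eqref{eq:window} equals $r^2-(t-\tau)^2$ multiplied by $\sqrt3$ or $\sqrt3/\lambda$. This is positive for the nodes of $q$. Any other node has $|t-\tau|\geq r+\eta/2$, so that $\Delta\leq-\eta^2/4$.

All shifts and heights are bounded, so Claim~\ref{cl:round} applies with $R=O(N^6)$. By Claims~\ref{cl:formula} and~\ref{cl:three}, the resulting set can be partitioned into three parts of diameter at most $D$ exactly when the formula is satisfiable. The remaining assertions follow from Section~\ref{sec:prelim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}(a)]
Let $X$ be the diagram with links obtained by sorting the legs. Place the vertices of $G(X)$ as in the preceding proof. We have to deal with the six new tight pairs.

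Let the $i$-th link have a lower node with position $t_i$, an upper node with position $t_i'$, and twins $b_i,b_i'$. Give these twins the heights
\[
\xi_i=-t_i,\qquad \xi_i'=-(2\lambda-1)t_i'/\lambda,
\]
and prescribe
\[
h_P(b_i)=-t_i^2,\qquad h_{P'}(b_i')=-(2\lambda-1)(t_i'/\lambda)^2.
\]
This is~\eqref{eq:probe} with $\rho=0$. So the pairs $PB$ and $P'B'$ are handled exactly as the markers were.

The numbers $t_i$ and $t_i'$ have opposite signs, since their levels are consecutive. Ordering nodes by $|t|$ means ordering them by level and then from left to right. The conditions on links therefore show that $|t_i|<|t_l|$ implies $|t_i'|<|t_l'|$. Hence the piecewise linear function $\varphi$ whose graph passes through the origin and all points $(\xi_i,\xi_i')$ is strictly decreasing. We use the remaining freedom in the shifts to prescribe
\[
h_{B'}(b_i)=2\int_0^{\xi_i}\varphi,\qquad
h_B(b_i')=2\xi_i\xi_i'-2\int_0^{\xi_i}\varphi .
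\]
Then
\[
\Delta(b_i,b_l')=2\int_{\xi_l}^{\xi_i}\bigl(\varphi(\xi)-\varphi(\xi_l)\bigr)\,d\xi .
\]
This is zero for $i=l$. Otherwise it is at most $-\eta^2$, because consecutive interpolation points differ by at least $\eta$ in both coordinates. This settles the pair $BB'$.

Finally, give $z$ the height $0$ and the shift $(0,-2)$. Since $\lambda^{N+1}=1+O(1/N)$, all positions and window centers have absolute value $1+O(1/N)$. Also $r=O(1/N)$ for every window, and $\varphi(\xi)=-\xi+O(1/N)$. Up to errors $O(1/N)$, the data are thus as follows.
\begin{itemize}
\item A twin $b_i$ has $u^2=1$ and $h_P=h_{B'}=-1$. Hence $w=(1,-1)$ and $h_Z=\sqrt3$. By symmetry, $h_Z(b_i')=\sqrt3$.
\item A window has $u^2=3$ and $h_P=h_{P'}=-\sqrt3$. Hence $w=(0,-1-\sqrt3)$ and $h_Z=5+2\sqrt3$.
\end{itemize}
Since $h_B(z)=h_{B'}(z)=-2\sqrt3$ and $h_Q(z)=-4$, we get
\[
\Delta(z,b_i),\ \Delta(z,b_i')=-\sqrt3+O(1/N),\qquad
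\Delta(z,q)=1+2\sqrt3+O(1/N).
\]
For large $N$ these values have the required signs.

Claim~\ref{cl:round} now realizes $G^+(X)$ by $s=O(m\log m)$ points of $\Z^3$. By Claim~\ref{cl:four}, an algorithm for $\Part(3,4)$ with running time $2^{o(s/\log s)}$ would decide satisfiability in time $2^{o(m)}$, contrary to Theorem~\ref{thm:eth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}(b)]
Let $X$ be the diagram with slanted bars. Its levels are $-3,\dots,2$, and its abscissae lie in $[1,N]$, where $10\leq N=O(m)$. Put
\[
M=N^3,\qquad \Gamma=\diag(M,1),\qquad \Gamma'=\diag(1,M).
\]
The value~\eqref{eq:bar} vanishes exactly when $t'=T(t)$, where $T(t_1,t_2)=(-t_1/M,-Mt_2)$.

Give the ends of a slanted bar from $(x,0)$ to $(y,1)$ the positions $(x,y/M)$ and $(-x/M,-y)$. Give any other node at $(x,j)$ the position
\[
t(x,j)=
\begin{cases}
\bigl((-M)^{-j}x,\ 0\bigr), & j\leq0,\\[3pt]
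\bigl(0,\ -(-M)^{j-1}x\bigr), & j\geq1.
\end{cases}
\]
The map $T$ takes the lower end of a slanted bar to its upper end, and it takes $t(x,j)$ to $t(x,j+1)$ for $j\neq0$. It takes a marked lower node on level $0$ to $(-x/M,0)$, which is not the position of a node. So~\eqref{eq:bar} vanishes exactly on the bars.

For a window $[x_1,x_2]\times\{j\}$, let $\tau$ be the midpoint and $r$ the half-length of the image of $[x_1-\frac12,x_2+\frac12]$ under $t(\cdot,j)$. Suppose first that $j\leq0$. With $\rho=\sqrt3\,r^2/M$ and $\rho'=\sqrt3\,r^2$, the value~\eqref{eq:window} is a positive multiple of
\[
r^2-(t_1-\tau_1)^2-M^{\pm1}t_2^2 .
\]
For a node of the window, $r^2-(t_1-\tau_1)^2\geq1/4$ and $M^{\pm1}t_2^2\leq N^2/M<1/4$, so $\Delta>0$. Every other node satisfies $|t_1-\tau_1|\geq r+1/4$, so $\Delta<0$. Indeed, the levels $j\leq0$ have widely different scales, and the nodes on levels $1,2$ have $|t_1|\leq N/M$.

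For a window on level $1$, exchange the two coordinates and the values of $\rho,\rho'$. Its nodes have $|t_1|\leq N/M$, its image lies in the half-plane $t_2\leq-1/2$, and all nodes on other levels have $t_2\geq0$. The same conclusion follows. There are no windows on level $2$.

All coordinates of the positions are multiples of $1/M$ of size $N^{O(1)}$. Hence all negative values of $\Delta$ over tight pairs are at most $-N^{-O(1)}$, and Claim~\ref{cl:round} applies with $R=N^{O(1)}$. It realizes $G(X)$ by $O(m)$ points of $\Z^4$. Claim~\ref{cl:three} and Theorem~\ref{thm:eth} complete the proof.
\end{proof}

Table~\ref{tab:results} summarizes the outcome. Since the squared distances in our sets are polynomially bounded integers, Theorem~\ref{thm:main} also excludes a fully polynomial approximation scheme for $n,k\geq3$, unless $\mathrm{P}=\mathrm{NP}$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
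\hline
$n$ & $k$ & Complexity & Time excluded by ETH\\
\hline
any & $\leq2$ & polynomial & \\
$\leq2$ & any & polynomial~\cite{CRW} & \\
$3$ & $3$ & NP-complete & \\
$3$ & $\geq4$ & NP-complete & $2^{o(s/\log s)}$\\
$\geq4$ & $\geq3$ & NP-complete & $2^{o(s)}$\\
\hline
\end{tabular}
\caption{The problem $\Part(n,k)$ for fixed $n$ and $k$. For $n\geq5$, see also~\cite{KPS}.}
\label{tab:results}
\end{table}

\section{Discussion}

Many NP-hard problems on unit ball graphs in $\R^n$ can be solved in time $2^{O(s^{1-1/n})}$~\cite{dBBKMZ}, and in the plane the clique cover problem is one of them~\cite{KPS}. By Theorem~\ref{thm:time}, under ETH this stops at dimension three, where no running time $2^{O(s^{1-\delta})}$ with $\delta>0$ is possible. For $n\geq4$, our bound matches exhaustive search up to the constant in the exponent. For $n=3$, a logarithmic gap remains, which comes from sorting the legs.

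\begin{question}
Does ETH exclude the running time $2^{o(s)}$ for $\Part(3,k)$ with some fixed $k$?
\end{question}

Our proof for three parts in $\R^3$ starts from a planar formula, because the links require a fourth color. We do not know whether this reflects a real difference.

\begin{question}
Can $\Part(3,3)$ be solved in time $2^{O(s^{1-\delta})}$ for some $\delta>0$?
\end{question}

Finally, the long pairs of the skeleton make $\diam V$ considerably larger than $D$. The construction therefore says nothing about Borsuk's original setting, in which only the largest distance is forbidden.

\begin{question}
What is the complexity of deciding whether a finite set in $\R^3$ can be partitioned into three parts of smaller diameter?
\end{question}

\appendix
\section{Coordinates of the skeleton}\label{app:coords}

The nine points are
\begin{gather*}
O=(0,0),\qquad Q=(0,\sqrt3/2),\qquad Z=(0,1+\sqrt3/2),\\
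P,P'=(\mp0.5,\,0),\qquad A,A'=(\mp0.78,\,0.96),\qquad B,B'=(\mp0.5,\,1).
\end{gather*}
Table~\ref{tab:dist} gives their squared distances. The entries equal to $1$ are exact, and the others are rounded to two decimal places. The remaining pairs are obtained by reflection.

\begin{table}[!ht]
\centering
\caption{Squared distances in the skeleton.}
\label{tab:dist}
\begin{tabular}{c|cccccccc}
\hline
 & $P$ & $P'$ & $Q$ & $A$ & $A'$ & $B$ & $B'$ & $Z$\\
\hline
$O$ & $0.25$ & $0.25$ & $0.75$ & $1.53$ & $1.53$ & $1.25$ & $1.25$ & $3.48$\\
$P$ & & $1$ & $1$ & $1$ & $2.56$ & $1$ & $2.00$ & $3.73$\\
$Q$ & & & & $0.62$ & $0.62$ & $0.27$ & $0.27$ & $1$\\
$A$ & & & & & $2.43$ & $0.08$ & $1.64$ & $1.43$\\
$B$ & & & & & & & $1$ & $1$\\
\hline
\end{tabular}
\end{table}

\end{document}
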